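\documentclass{article}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}
\newcommand{\ph}{\langle\phi^{2}\rangle}
\newcommand{\eps}{\varepsilon}

\begin{document}

\begin{center}
{\large \textsc{Quantum back reaction near future singularities}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vskip 8mm

\begin{quotation}
\noindent
Whether quantum fields can prevent a future cosmological singularity is a
question about their back reaction. We study it for a free scalar field of
arbitrary mass and curvature coupling $\xi$ in a flat Friedmann universe. The
non-local semiclassical Einstein equations are used without approximation, and
no asymptotic form is assumed for the scale factor. For $\xi\neq1/6$ we prove a
bound on the curvature in terms of the scale factor. It implies that a phantom
fluid cannot produce a big rip if $\xi\geq0$ and $\xi\neq1/6$, whatever the
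mass, the homogeneous and isotropic adiabatic state, and the coefficient of the
$R^{2}$ term in the action. Explicit solutions show that this range of $\xi$
cannot be enlarged. Sudden singularities are excluded for every $\xi\neq1/6$,
and also for $\xi=1/6$ unless the total $R^{2}$ coefficient vanishes.
\end{quotation}

\vskip 4mm

\section{Introduction}

The accelerated expansion of the universe is usually attributed to a component
with negative pressure, the \textit{dark energy}. Its equation of state decides
the future of the universe. If $p=w\rho$ with constant $w<-1$, the density
increases during the expansion, and the scale factor and the curvature become
infinite after a finite time. This is the \textit{big rip}~\cite{CKW}. Other
kinds of matter, even some that respect the weak and strong energy conditions,
produce a \textit{sudden} singularity, where the pressure and the acceleration
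diverge at finite density and scale factor~\cite{B}.

Since the curvature grows without limit in both cases, quantum fields may
change the outcome. Barrow, Batista, Fabris, Houndjo and Dito~\cite{BBFHD}
examined massless minimally coupled and massive conformally coupled scalar
fields on fixed backgrounds. They concluded that quantum effects are important
near a big rip and negligible near a sudden singularity, and they left the back
reaction open. Bates and Anderson~\cite{BA} computed the energy density of
massless and massive fields in a large class of states, again on a fixed big
rip background.

The back reaction on these singularities has been studied for conformally
invariant fields, whose stress tensor is a local function of the geometry.
Nojiri and Odintsov~\cite{NO} found that such fields soften sudden
singularities, and de Haro, Amor\'os and Elizalde~\cite{HAE} used them to
question the second conclusion of~\cite{BBFHD}. The most complete results known
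to us are those of Carlson, Anderson, Einhorn, Hicks and Lundeen~\cite{CAEHL}.
They depend on the total coefficient $\alpha$ of the $R^{2}$ term in the
action. For $\alpha\neq0$ sudden singularities are effectively removed. A big
rip is replaced by a turnaround if $\alpha<0$, but it always survives if
$\alpha>0$, which is the sign required by Starobinsky inflation.

For other fields the stress tensor depends on the state and on the whole
history of the expansion. It contains a logarithmic memory term~\cite{Ho},
whose cosmological effects were explored in an approximation quadratic in the
curvature in~\cite{DE}. For the exact equations, Pinamonti and
Siemssen~\cite{PS} constructed maximal solutions with conformal coupling and no
higher derivative terms. Gottschalk and Siemssen~\cite{GS} allowed any
coupling, and obtained maximal solutions for a special class of initial data.
Meda, Pinamonti and Siemssen~\cite{MPS} isolated the memory term and proved
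existence and uniqueness for short times. These works do not decide whether a
big rip or a sudden singularity driven by a fluid survives.

Here we answer this question for a scalar field with any mass and any coupling
$\xi$. The central result is the estimate
\begin{equation}
|R|+H^{2}\leq\exp\Big(C\sqrt{\ln(2+a)}\,\Big),  \label{main}
\end{equation}
where $a$ is the scale factor, $H$ the Hubble function and $R$ the Ricci
scalar. It holds for $\xi\neq1/6$ under the conditions stated at the end of
section~5.1. It rules out the phantom big rip for all $\xi\geq0$, $\xi\neq1/6$,
and for \emph{both} signs of $\alpha$. Thus the big rips found in~\cite{CAEHL}
for $w<-1$ disappear when one minimally coupled field is added to the model. It
also rules out sudden singularities, so that the second conclusion
of~\cite{BBFHD} is reversed.

The singularities are defined in section~2 and the equations are given in
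section~3. In section~4 we estimate the modes of the field on a general
background. Section~5 contains the proof of (\ref{main}), its consequences, and
the examples which show that the conditions on $\xi$ are needed. Section~6 gives
the conclusions and the limits of the analysis.

\section{Future singularities}

We use the metric $ds^{2}=-dt^{2}+a^{2}(t)\,d\vec{x}^{\,2}$ on a finite
interval $t_{0}\leq t<t_{s}$, where $a$ is smooth and positive. Then
\begin{equation}
H=\frac{\dot a}{a},\qquad R=6(\dot H+2H^{2}).
\end{equation}
We set $\hbar=c=1$ and fix a unit of length. The classical fluid obeys
\begin{equation}
\dot\rho+3H(\rho+p)=0.  \label{cons}
\end{equation}
No equation of state is imposed. We call the fluid \textit{phantom} if, near
$t_{s}$, one has $\rho>0$ and $p\leq w\rho$ for some constant $w<-1$.

Following the usual classification~\cite{NOT}, we consider three kinds of
behavior as $t\to t_{s}$.
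\begin{itemize}
\item \textit{Big rip}: $a\to\infty$, with $R$ bounded below. The condition on
$R$ holds for any accelerated expansion.
\item \textit{Sudden} singularity: $a\to a_{s}$ with $0<a_{s}<\infty$, $H$ and
$\rho$ are bounded, $|\ddot a|\to\infty$, and $p$ is bounded on at least one
side. This allows $p\to+\infty$ and $p\to-\infty$. It also allows $H\to0$,
which is the \textit{big brake}~\cite{GKMP}.
\item Type III singularity: $a\to a_{s}$ and $H\to+\infty$, with $R$ bounded
below.
\end{itemize}
The standard example of the second kind is~\cite{B}
\begin{equation}
a(t)=1+(a_{s}-1)\Big(\frac{t}{t_{s}}\Big)^{1/2}
-\Big(1-\frac{t}{t_{s}}\Big)^{n},\qquad 1<n<2.  \label{barrow}
\end{equation}

In all three cases there is a sign $\sigma=\pm1$ such that
\begin{equation}
\inf a>0,\qquad \sigma R\ \text{ is bounded below on }[t_{0},t_{s}).
\label{G}
\end{equation}
For the sudden singularity this follows because $R$ is continuous and
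$|R|\to\infty$. Condition (\ref{G}) is all that our estimates require of the
geometry.

From now on $C$ and $c$ denote positive constants which may change from line to
line. Like the constants implied by the symbol $O$, they may depend on the
solution, but not on the time or on the wave number.

\section{The master equations}

The quantum field satisfies $(\Box-m^{2}-\xi R)\phi=0$. Let
$\eta=\int_{t_{0}}^{t}d\tau/a$ be the conformal time, and let a prime denote
$d/d\eta$. By (\ref{G}), the final value $\eta_{s}$ is finite. The modes
$\chi_{k}$ of $a\phi$ obey
\begin{equation}
\chi_{k}''+(k^{2}+V)\chi_{k}=0,\qquad V=a^{2}U,\qquad
U=m^{2}+\frac{\eps}{6}R,\qquad \eps=6\xi-1.  \label{mode}
\end{equation}

The state is homogeneous and isotropic, and is specified at $\eta=0$. We assume
that there is a $k_{0}\geq1$, with $k_{0}^{2}\geq2|V(0)|$, such that
\begin{equation}
\int_{0}^{k_{0}}k^{2}\big(|\chi_{k}(0)|^{2}+|\chi_{k}'(0)|^{2}\big)dk<\infty,
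\label{IR}
\end{equation}
and such that for $k\geq k_{0}$, up to a common phase,
\begin{equation}
\chi_{k}(0)=\frac{1+O(k^{-3})}{\sqrt{2\Omega_{k}}},\qquad
\chi_{k}'(0)=-i\sqrt{\frac{\Omega_{k}}{2}}\,\big(1+O(k^{-3})\big),
\label{UV}
\end{equation}
where $\Omega_{k}^{2}=k^{2}+V(0)$. Every infrared finite state of adiabatic
order four or higher~\cite{BD} has these properties. The Wronskian condition
will not be used. Mixed states with occupation numbers $n_{k}$ are therefore
included, by absorbing a factor $\sqrt{1+2n_{k}}$ into $\chi_{k}$.

We need two standard results of renormalization theory~\cite{BD,MPS}. The first
is the renormalized square of the field. With $A_{k}=2k|\chi_{k}|^{2}$, it is
\begin{equation}
4\pi^{2}a^{2}\ph=\lim_{K\to\infty}\bigg\{\int_{0}^{K}k(A_{k}-1)\,dk
+\frac{V}{2}\ln\frac{K}{a\mu}\bigg\},  \label{phi2}
\end{equation}
where $\mu$ is a constant mass scale. Different covariant prescriptions add
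constant multiples of $m^{2}$ and $R$ to $\ph$, which only shifts the constants
in the next formula. The second result is the trace of the conserved,
renormalized stress tensor,
\begin{align}
\langle T\rangle={}&\Big(\frac{\eps}{2}\Box-m^{2}\Big)\ph-6\alpha\Box R
\notag\\
&+\beta_{0}+\beta_{1}R+\beta_{2}R^{2}+\beta_{3}H^{2}(R-6H^{2}).  \label{trace}
\end{align}
The constants $\alpha$, $\beta_{0}$ and $\beta_{1}$ depend on the
renormalization conditions. For one scalar field the anomaly gives
$\beta_{2}=\eps^{2}/(1152\pi^{2})$ and $\beta_{3}=-1/(1440\pi^{2})$. We allow
all five constants to be arbitrary real numbers. Then (\ref{trace}) also
accounts for an $R^{2}$ term in the gravitational action and for any number of
additional conformally invariant fields. For $m=\eps=0$, our $\alpha$ is that
of~\cite{CAEHL}.

The semiclassical Einstein equations are
\begin{equation}
G_{\mu\nu}+\Lambda g_{\mu\nu}
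=8\pi G\big(T^{\rm fluid}_{\mu\nu}+\langle T_{\mu\nu}\rangle\big).
\label{SCE}
\end{equation}
By a solution we mean one which is regular for $t<t_{s}$, so that $\ph$ is
twice continuously differentiable there. Define
\begin{equation}
F=\frac{\eps}{2}\ph-6\alpha R.  \label{F}
\end{equation}
Since $\Box F=-\ddot F-3H\dot F$, the trace of (\ref{SCE}) reads
\begin{equation}
\ddot F+3H\dot F=3p-\rho-m^{2}\ph+Q_{0},  \label{master0}
\end{equation}
where $Q_{0}$ is the second line of (\ref{trace}) plus $(R-4\Lambda)/(8\pi G)$.
For $\eps\neq0$ we can eliminate $\ph$:
\begin{equation}
\ddot F+3H\dot F+\frac{2m^{2}}{\eps}F=3p-\rho+Q,\qquad
Q=Q_{0}-\frac{12\alpha m^{2}}{\eps}R.  \label{master}
\end{equation}
This way of writing the trace equation is taken from~\cite{MPS}. All we shall
use about the sources is
\begin{equation}
|Q_{0}|,\ |Q|\leq C(1+R^{2}+H^{4}).  \label{Q}
\end{equation}

\section{The cosmological background and the solutions of the mode equation}

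The scale factor is an unknown of the problem, so (\ref{mode}) cannot be solved
explicitly. We estimate its solutions for every background satisfying
(\ref{G}). The Einstein equations are not used in this section.

\subsection{The background}

We first show that $\sigma H$ is bounded below. If $\sigma=-1$, then
$\dot H\leq R/6\leq C$. Hence $H$ is bounded above, and so is $a$.

If $\sigma=+1$, write $R\geq-3\omega^{2}$ with $\omega$ constant, and put
$b=a^{2}$. Then $\ddot b=Rb/3\geq-\omega^{2}b$. Near $t_{s}$ the function
$g=\cos\omega(t_{s}-t)$ satisfies $g\geq1/2$ and $\dot g\geq0$, and
$W=g\dot b-\dot gb$ is non-decreasing. Therefore $2H=\dot g/g+W/(gb)$ is bounded
below. If $a$ is unbounded, then $W=g^{2}\,d(b/g)/dt$ must become positive, and
it remains so. We have found that
\begin{equation}
a\text{ unbounded}\quad\Longrightarrow\quad
\sigma=+1,\quad H>0\text{ near }t_{s},\quad a\to\infty.  \label{unb}
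\end{equation}

For either sign we now have $|H|\leq\sigma H+C$ and $|R|\leq\sigma R+C$. Also,
either $H$ is bounded below or $a$ lies between two positive constants. It
follows that
\begin{equation}
\bar a(t)\equiv\max_{\tau\leq t}a(\tau)\leq Ca(t),\qquad
N(t)\equiv\int_{t_{0}}^{t}(1+|H|)\,d\tau\leq C\ln(2+a).  \label{N}
\end{equation}
Let us introduce three non-decreasing, locally Lipschitz functions,
\begin{equation}
M(t)=\max\Big\{M_{0},\,\max_{\tau\leq t}|R(\tau)|\Big\},\qquad
\lambda=\bar a\sqrt{M},\qquad S=e+\int_{t_{0}}^{t}M\,dN.  \label{M}
\end{equation}
The constant $M_{0}\geq1$ is fixed so that
$\lambda_{0}\equiv\lambda(t_{0})\geq k_{0}$. The wave number $\lambda$
corresponds to the largest curvature reached so far, and will separate short
from long wavelengths.

The function $M$ controls the expansion rate:
\begin{equation}
H^{2}\leq CM.  \label{HM}
\end{equation}
To see this, fix $t$ and let $\delta=M(t)^{-1/2}$. On $[t_{0},t]$ we have
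$b\leq Cb(t)$ and $|\ddot b|\leq Cb(t)\delta^{-2}$. If $t-\delta\geq t_{0}$,
Taylor's formula for $b(t-\delta)$ gives $\delta|\dot b(t)|\leq Cb(t)$.
Otherwise $|\dot b(t)|\leq|\dot b(t_{0})|+Cb(t)/\delta$. Both cases give
(\ref{HM}).

Next we use the identities
\begin{equation}
\frac{d}{dt}(a^{3}H)=a^{3}\Big(\frac{R}{6}+H^{2}\Big),\qquad
-\frac{d}{dt}(aH)=a\Big(-\frac{R}{6}+H^{2}\Big).  \label{id}
\end{equation}
We integrate the first if $\sigma=+1$. If $\sigma=-1$ we integrate the second,
recalling that $a$ then lies between positive constants. In both cases
\begin{equation}
\int_{t_{0}}^{t}a^{3}(1+|R|+H^{2})\,d\tau\leq Ca^{3}(1+|H|).  \label{int3}
\end{equation}
Moreover,
\[
\int_{t_{0}}^{t}aH^{2}d\tau\leq C\sqrt M\int_{t_{0}}^{t}(\sigma\dot a+Ca)\,d\tau
\leq Ca\sqrt M ,
\]
so the second identity in (\ref{id}) gives
$\int_{t_{0}}^{t}a|R|\,d\tau\leq Ca\sqrt M$ for either sign. Since
$V\,d\eta=aU\,dt$ and $|U|\leq CM$, we arrive at
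\begin{equation}
\max_{[0,\eta]}|V|\leq C\lambda^{2},\qquad
\int_{0}^{\eta}|V(x)|\,dx\leq C\lambda .  \label{V}
\end{equation}

\subsection{Short wavelengths}

We use variables bilinear in the modes, of the kind introduced in~\cite{ZS}:
\begin{equation}
E=k|\chi_{k}|^{2}+\frac{|\chi_{k}'|^{2}}{k},\qquad
z=k|\chi_{k}|^{2}-\frac{|\chi_{k}'|^{2}}{k}+i\big(|\chi_{k}|^{2}\big)'.
\end{equation}
Then $A_{k}=E+\mathrm{Re}\,z$, and (\ref{mode}) and (\ref{UV}) become
\begin{gather}
E'=-\frac{V}{k}\,\mathrm{Im}\,z,\qquad z'=-2ikz-\frac{iV}{k}(E+z),
\label{Ez}\\
E(0)=1+O(k^{-3}),\qquad z(0)=-\frac{V(0)}{2k^{2}}+O(k^{-3}).  \label{Ez0}
\end{gather}
We solve (\ref{Ez}) by iteration in $V$, using the norm $\max(|E|,|z|)$. The
evolution with $V=0$ preserves this norm, and the perturbation has norm at most
$2|V|/k$. By (\ref{V}), the term of order $j$ is bounded by
$(C\lambda/k)^{j}/j!$ times the norm of the initial data. In particular,
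\begin{equation}
E\leq C\qquad\text{for }k\geq\lambda.  \label{Ebound}
\end{equation}

For the data $(E,z)=(1,0)$, the terms of first and second order are $E_{1}=0$
and
\begin{align*}
z_{1}&=-\frac{i}{k}\int_{0}^{\eta}V(x)\,e^{-2ik(\eta-x)}dx,\\
E_{2}&=\frac{1}{k^{2}}\int_{0}^{\eta}\!dx\int_{0}^{x}\!dy\,V(x)V(y)\cos2k(x-y),\\
z_{2}&=-\frac{1}{k^{2}}\int_{0}^{\eta}\!dx\int_{0}^{x}\!dy\,V(x)V(y)\,
e^{-2ik(\eta-y)} .
\end{align*}
For $k\geq\lambda$ the higher terms sum to $O(\lambda^{3}/k^{3})$. The rest of
the data (\ref{Ez0}) contributes $-V(0)\cos(2k\eta)/(2k^{2})+O(\lambda/k^{3})$
to $A_{k}$. When $\mathrm{Re}\,z_{1}$ is integrated by parts, its boundary term
at $x=0$ cancels this cosine. Hence, for $k\geq\lambda$,
\begin{align}
&k(A_{k}-1)+\frac{V(\eta)}{2k}
=\frac{1}{2k}\int_{0}^{\eta}V'(\eta-u)\cos2ku\,du  \notag\\
&\qquad+\frac{1}{k}\int_{0}^{\eta}\!dx\int_{0}^{x}\!dy\,V(x)V(y)
\big[\cos2k(x-y)-\cos2k(\eta-y)\big]
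+O\Big(\frac{\lambda^{3}}{k^{2}}\Big).  \label{short}
\end{align}
The remainder is uniform up to $t_{s}$, and its bound does not involve
derivatives of $V$.

\subsection{Long wavelengths}

The modes with $k\leq\lambda$ enter through the non-negative quantity
\begin{equation}
I=\frac{1}{2\pi^{2}a^{2}}\int_{0}^{\lambda}k^{2}|\chi_{k}|^{2}dk .
\end{equation}
We shall prove that
\begin{equation}
I\leq C(M+S)\qquad\text{if $a$ is bounded or if }|\eps|\leq1.  \label{I}
\end{equation}
This is a counterpart of the familiar growth of $\ph$ by an amount of order
$H^{2}$ per $e$-fold in de Sitter space~\cite{VF}.

Take any time $t_{*}$, with conformal time $\eta_{*}$. Let $B$ be the supremum
on $[\eta_{*},\eta_{s})$ of the modulus of the free solution
\[
\chi_{k}(\eta_{*})\cos k(\eta-\eta_{*})
+\chi_{k}'(\eta_{*})\,\frac{\sin k(\eta-\eta_{*})}{k}.
\]
Since $|\sin ku|\leq ku$ for $u\geq0$, the integral form of (\ref{mode}) gives
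\begin{equation}
|\chi_{k}(\eta)|\leq B+\int_{\eta_{*}}^{\eta}(\eta-x)|V(x)|\,|\chi_{k}(x)|\,dx .
\label{volt}
\end{equation}
We claim that, with $C$ independent of $k$ and $t_{*}$,
\begin{equation}
\frac{|\chi_{k}(\eta)|}{a(t)}\leq\frac{CB}{a(t_{*})}\qquad
\text{for }t\geq t_{*}.  \label{freeze}
\end{equation}

If $a$ is bounded, (\ref{int3}) gives $\int_{0}^{\eta}|V|\,dx\leq C(1+|H|)$.
Integrating once more and using (\ref{N}), we find
$\int_{0}^{\eta_{s}}(\eta_{s}-x)|V|\,dx<\infty$. Gronwall's inequality applied
to (\ref{volt}) gives $|\chi_{k}|\leq CB$, which is (\ref{freeze}).

If $a$ is unbounded and $|\eps|\leq1$, then $\sigma=+1$ and $|U|\leq R/6+C$.
The function $f=ae^{\kappa t}$ satisfies
\[
f'=a(H+\kappa)f,\qquad f''=a^{2}\Big(\frac R6+\kappa^{2}+3\kappa H\Big)f .
\]
As $H$ is bounded below, a large constant $\kappa$ makes $f'\geq0$ and
$f''\geq|V|f$. Then $Bf(\eta)/f(\eta_{*})$ satisfies (\ref{volt}) with the
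inequality reversed. The kernel is non-negative, so iteration gives
$|\chi_{k}|\leq Bf(\eta)/f(\eta_{*})$. This proves (\ref{freeze}), because
$t_{s}-t_{0}$ is finite.

For $k\leq\lambda_{0}$ we choose $t_{*}=t_{0}$, so that
$B\leq|\chi_{k}(0)|+\eta_{s}|\chi_{k}'(0)|$. By (\ref{IR}) and (\ref{UV}) these
modes make a bounded contribution to $I$. For $\lambda_{0}<k\leq\lambda(t)$ we
choose for $t_{*}$ the first time $t_{k}$ at which $\lambda=k$. At that time
$B^{2}\leq E/k\leq C/k$, by (\ref{Ebound}). Thus
\[
\frac{|\chi_{k}|^{2}}{a^{2}}\leq\frac{C}{k\,a^{2}(t_{k})}
\leq\frac{CM(t_{k})}{k^{3}},
\]
and
\[
I\leq C+C\int_{\lambda_{0}}^{\lambda}M(t_{k})\frac{dk}{k}
=C+C\int_{t_{0}}^{t}M\,d\ln\lambda .
\]
Finally $d\ln\lambda\leq dN+dM/(2M)$, and (\ref{I}) follows.

\section{The renormalized field and its back reaction}

We now insert (\ref{short}) into (\ref{phi2}), at a time for which
$\lambda\eta\geq1$. The integrals over $k\geq\lambda$ are expressed through
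\[
P(v)=\int_{v}^{\infty}\frac{\cos2v'}{v'}\,dv',\qquad
|P(v)|\leq C\big(1+[\ln(1/v)]_{+}\big),
\]
where $[X]_{+}=\max(X,0)$. Indeed,
$\int_{\lambda}^{K}k^{-1}\cos2ku\,dk=P(\lambda u)-P(Ku)$, and the terms
containing $K$ tend to zero by dominated convergence.

By (\ref{V}), for any $x$ in $[0,\eta]$,
\[
\int_{0}^{\eta}|V(y)|\,\big|P(\lambda|x-y|)\big|\,dy
\leq C\int_{0}^{\eta}|V|\,dy+\frac{C}{\lambda}\max_{[0,\eta]}|V|\leq C\lambda .
\]
So the double integral in (\ref{short}) contributes $O(\lambda^{2})$, as does
the remainder. In the linear term we put $D(u)=V(\eta)-V(\eta-u)$ and integrate
by parts:
\[
\int_{0}^{\eta}V'(\eta-u)P(\lambda u)\,du
=D(\eta)P(\lambda\eta)+\int_{0}^{\eta}D(u)\frac{\cos2\lambda u}{u}\,du .
\]
The boundary term is $O(\lambda^{2})$. The part of the last integral with
$u\geq1/(2\lambda)$ is bounded by
\[
|V(\eta)|\,|P(1/2)-P(\lambda\eta)|+2\lambda\int_{0}^{\eta}|V|\,dx
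\leq C\lambda^{2}.
\]
Since $\lambda^{2}\leq Ca^{2}M$, we obtain
\begin{equation}
\ph=I+\frac{U}{8\pi^{2}}\ln\frac{\lambda}{a\mu}
+\frac{1}{8\pi^{2}a^{2}}\int_{0}^{1/(2\lambda)}D(u)\frac{\cos2\lambda u}{u}\,du
+O(M).  \label{key}
\end{equation}

\subsection{The bound on the curvature}

In this subsection $\eps\neq0$. If $a$ is unbounded we also require $\xi\geq0$,
that is, $\eps\geq-1$.

The memory integral in (\ref{key}) cannot be bounded in terms of $M$, but its
kernel is positive. It can therefore be bounded on one side whenever the
curvature reaches a new maximum. The same idea underlies the maximum principle
for fractional time derivatives~\cite{L}. Let us call $t$ a \textit{record
time} if $\sigma R(t)=M(t)$ and $\lambda\eta\geq1$. Write
\begin{equation}
D(u)=a^{2}(\eta-u)\big[U(\eta)-U(\eta-u)\big]
+\big[a^{2}(\eta)-a^{2}(\eta-u)\big]U(\eta).  \label{D}
\end{equation}
Since $(a^{2})'=2a^{3}H$, the second term is $O(\lambda^{3}u)$ and contributes
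$O(M)$ to (\ref{key}). At a record time the first term has a definite sign,
because
\[
\sigma\eps\big[U(\eta)-U(\eta-u)\big]
=\frac{\eps^{2}}{6}\big[M-\sigma R(\eta-u)\big]\geq0 .
\]
At such a time we also have $\sigma\eps U=\eps^{2}M/6+O(1)$ and
$\ln(\lambda/a\mu)=\frac12\ln M+O(1)$.

The long wavelengths satisfy $\sigma\eps I\geq-C(M+S)$. This follows from
(\ref{I}) if $a$ is bounded or $|\eps|\leq1$. In the remaining case
$\sigma=+1$ and $\eps>1$, and it follows from $I\geq0$. Using (\ref{F}), we
conclude that
\begin{equation}
\sigma F\geq\frac{\eps^{2}}{192\pi^{2}}M\ln M-C(M+S)
\qquad\text{at record times}.  \label{lower}
\end{equation}
The $R^{2}$ term contributes only $O(M)$ here, which is why the sign of
$\alpha$ plays no role.

An upper bound on $\sigma F$ comes from the Einstein equation (\ref{master}).
Let $\psi$ solve its homogeneous version with $\psi(t_{1})=1$ and
$\dot\psi(t_{1})=0$:
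\[
\psi(t)=1-\frac{2m^{2}}{\eps}\int_{t_{1}}^{t}d\tau\int_{t_{1}}^{\tau}d\tau'\,
\frac{a^{3}(\tau')}{a^{3}(\tau)}\,\psi(\tau').
\]
The ratio of scale factors is bounded, by (\ref{N}). So for any $t_{1}$ close
enough to $t_{s}$ we have $1/2\leq\psi\leq3/2$ on $[t_{1},t_{s})$. Equation
(\ref{master}) is equivalent to
\[
\frac{d}{dt}\Big[a^{3}\psi^{2}\frac{d}{dt}\Big(\frac F\psi\Big)\Big]
=a^{3}\psi\,(3p-\rho+Q).
\]
Hence $F=\mathcal K[3p-\rho]+\mathcal K[Q]+O(1)$, where
\begin{equation}
\mathcal K[X](t)=\psi(t)\int_{t_{1}}^{t}\frac{d\tau}{a^{3}\psi^{2}}
\int_{t_{1}}^{\tau}a^{3}\psi X\,d\tau'
\end{equation}
has a positive kernel. By (\ref{Q}) and (\ref{HM}),
$|Q|\leq CM(1+|R|+H^{2})$. As $M$ is non-decreasing, (\ref{int3}) gives
$|\mathcal K[Q]|\leq C\int_{t_{1}}^{t}M(1+|H|)\,d\tau\leq CS$. Therefore
\begin{equation}
F=\mathcal K[3p-\rho]+O(S).  \label{upper}
\end{equation}

Suppose now that the fluid satisfies
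\begin{equation}
\int_{t_{0}}^{t_{s}}(t_{s}-t)\,\big[\sigma(3p-\rho)\big]_{+}\,dt<\infty .
\label{matter}
\end{equation}
By (\ref{N}), $\sigma\mathcal K[3p-\rho]$ is at most a constant times this
integral. So $\sigma F\leq CS$, and (\ref{lower}) gives $M\ln M\leq C(M+S)$ at
all record times after $t_{1}$.

If $R$ is bounded, (\ref{main}) follows at once from (\ref{HM}). Otherwise
$M\to\infty$. For each $t$ near $t_{s}$, the value $M(t)$ is then attained by
$|R|$ at some $t'\leq t$, and $t'\to t_{s}$ as $t\to t_{s}$. Because $\sigma R$
is bounded below and $\lambda\to\infty$, this $t'$ is a record time. Since
$M(t')=M(t)$ and $S(t')\leq S(t)$, the last inequality holds at $t$ as well.
For large $M$ the term $CM$ can be absorbed, leaving
\begin{equation}
M\ln M\leq CS\qquad\text{for all $t$ near }t_{s}.  \label{MS}
\end{equation}
This implies $M\ln S\leq CS$. Indeed, $\ln S\leq2\ln M$ if $M\geq\sqrt S$, and
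$M\ln S\leq\sqrt S\ln S\leq S$ otherwise. Consequently
\[
\frac{d}{dt}(\ln S)^{2}=\frac{2M\ln S}{S}\,\dot N\leq C\dot N .
\]
Integrating, and using (\ref{N}) and (\ref{MS}), we find
\begin{equation}
M+S\leq\exp\Big(C\sqrt{\ln(2+a)}\,\Big).  \label{MSbound}
\end{equation}
Together with (\ref{HM}), this proves the main result.

\medskip
\noindent\textbf{Curvature bound.} \textit{Let $\xi\neq1/6$, and let the mass
and the constants in (\ref{trace}) be arbitrary. Consider a solution of
(\ref{SCE}) on a finite interval $[t_{0},t_{s})$, in a state satisfying
(\ref{IR}) and (\ref{UV}). Suppose that (\ref{G}) and (\ref{matter}) hold with
the same sign $\sigma$, and that either $a$ is bounded or $\xi\geq0$. Then
(\ref{main}) holds on $[t_{0},t_{s})$ for some constant $C$.}

\subsection{\textit{Big rip}: non-conformal coupling with $\xi\geq0$}

At a big rip $\sigma=+1$, and (\ref{matter}) holds for any fluid with
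$p\leq\rho/3$ near $t_{s}$. By (\ref{unb}) we may choose $t_{1}$ so that $H>0$
on $[t_{1},t_{s})$. For every $\delta>0$, (\ref{MSbound}) and (\ref{HM}) give
\begin{equation}
M+S+H\leq Ca^{\delta},\qquad dt\geq c\,a^{-1-\delta}da,  \label{slow}
\end{equation}
with constants depending on $\delta$. Thus $t_{s}-t\geq ca^{-\delta}$ for every
$\delta>0$. This already excludes any big rip in which $a$ is bounded by a power
of $1/(t_{s}-t)$.

For a phantom fluid all other big rips are excluded too. Let $q=-3(1+w)>0$, and
take $t_{1}$ late enough for the phantom condition to hold. From (\ref{cons}) we
get $\rho\geq ca^{q}$, and also $\rho-3p\geq4\rho$. Using (\ref{slow}) in both
integrations, with $a_{1}=a(t_{1})$ and $\delta=q/4$,
\[
\mathcal K[\rho-3p]\geq c\int_{a_{1}}^{a}\frac{dv}{v^{4+\delta}}
\int_{a_{1}}^{v}u^{2+q-\delta}du\geq c\,a^{q/2}-C .
\]
Then (\ref{upper}) gives $F\leq-ca^{q/2}+Ca^{q/4}$.

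On the other hand, $R$ is unbounded, since otherwise $H$ and $a$ would be
bounded. So there are record times arbitrarily close to $t_{s}$. At these times
(\ref{lower}) and (\ref{slow}) give $F\geq-Ca^{q/4}$. The two inequalities are
incompatible as $a\to\infty$.

\medskip
\noindent\textit{If $\xi\geq0$ and $\xi\neq1/6$, no solution of (\ref{SCE})
with a phantom fluid ends in a big rip. This holds for every mass, every
$\alpha$, and every state satisfying (\ref{IR}) and (\ref{UV}).}
\medskip

If $p=w\rho$ exactly, then $\rho$ and $p$ are bounded whenever $a$ is, and
(\ref{matter}) holds for both signs. For these couplings, a solution on a finite
time interval therefore has only three options: $a$, $H$ and $R$ remain
bounded, or $\inf a=0$, or $R$ is unbounded both above and below.

\subsection{\textit{Big rip}: conformal and negative couplings}

For each of the remaining values of $\xi$ we construct a phantom big rip. Take
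$m=0$ and
\[
a=x^{-\gamma},\qquad x=1-\eta\in(0,1],\qquad 0<\gamma<1 .
\]
This is a big rip, with $H=\gamma x^{\gamma-1}$,
$R=6\gamma(\gamma+1)x^{2\gamma-2}$ and $Q_{0}=O(x^{4\gamma-4})$. Given a state,
we define $\rho$ and $p$ by (\ref{SCE}). They satisfy (\ref{cons}), which can be
written as $d(a^{4}\rho)/da=a^{3}(\rho-3p)$. By (\ref{master0}),
$\rho-3p=\Box F+Q_{0}$. It is enough to show that
\begin{equation}
\Box F+Q_{0}\sim c\,a^{q}\qquad\text{with }c>0,\ q>0.  \label{goal}
\end{equation}
For then $\rho\sim ca^{q}/(4+q)$ and $p/\rho\to-1-q/3$, so the fluid is phantom.
We shall use
\begin{equation}
\Box\,x^{-r}=-r(r+1+2\gamma)\,x^{-r-2+2\gamma}.  \label{box}
\end{equation}

If $\xi=1/6$, then $F=-6\alpha R$. Formula (\ref{box}) with $r=2-2\gamma$ gives
(\ref{goal}) for large positive $\alpha$, in agreement with~\cite{CAEHL}.

If $\xi<0$, then $\eps<-1$, and we can choose $\gamma$ so that
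$|\eps|\gamma(\gamma+1)>2$. Thus $V=-(\nu^{2}-\frac14)/x^{2}$ with $\nu>3/2$.
For $k\geq1$ take $\chi_{k}=\sqrt{\pi x/4}\,H^{(1)}_{\nu}(kx)$. For $k<1$ take
the solution with the same data at $x=1$ as $\chi_{1}$. This state satisfies
(\ref{IR}) and (\ref{UV}). With $h(v)=\frac{\pi}{2}v|H_{\nu}^{(1)}(v)|^{2}$,
formula (\ref{phi2}) becomes
\begin{align*}
4\pi^{2}a^{2}\ph={}&\frac{1}{x^{2}}\int_{x}^{\infty}
\Big[v\big(h(v)-1\big)-\frac{\nu^{2}-\frac14}{2v}\Big]dv\\
&+\int_{0}^{1}k(A_{k}-1)\,dk-\frac V2\ln(a\mu).
\end{align*}
As $v\to0$ we have $h\sim cv^{1-2\nu}$. Since $\nu>3/2$, the first term is
asymptotic to a positive multiple of $x^{1-2\nu}$, and the last is of lower
order.

In the second term, expand the modes in the basis
$\sqrt x\,k^{\nu}Y_{\nu}(kx)$, $\sqrt x\,k^{-\nu}J_{\nu}(kx)$. Its Wronskian is
independent of $k$ and its data at $x=1$ are bounded for $k\leq1$, so the
coefficients are bounded. The second term is therefore
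$(c'+o(1))x^{1-2\nu}$ with $c'\geq0$. The small-argument series of the Bessel
functions show that these asymptotic formulas can be differentiated twice.

Hence $F\sim-cx^{-r}$ with $r=2\nu-1-2\gamma>2-2\gamma$. By (\ref{box}),
$\Box F$ is positive and dominates $Q_{0}$, and (\ref{goal}) holds for every
$\alpha$.

\medskip
\noindent\textit{The phantom big rip is excluded for all masses, states and
values of $\alpha$ if and only if $\xi\geq0$ and $\xi\neq1/6$.}

\subsection{\textit{Sudden} singularity: non-conformal coupling}

At a sudden singularity the pressure may diverge, but the conservation law
limits how fast. We have $\sigma R\to+\infty$ and $d(a^{2}H)/dt=a^{2}R/6$. Near
$t_{s}$, then, $\sigma a^{2}H$ increases at a rate greater than one. Either it
has a non-zero limit, or it tends to zero and
$\sigma a^{2}H\leq-(t_{s}-t)$. In both cases $H$ has a fixed sign near $t_{s}$,
and
\[
|H|\geq c\,(t_{s}-t).
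\]
By (\ref{cons}), $3a^{3}Hp=-d(a^{3}\rho)/dt$, so the integral of $a^{3}Hp$ stays
bounded. Since $p$ is bounded on one side, $|Hp|$ is integrable. It follows that
\begin{equation}
\int_{t_{0}}^{t_{s}}(t_{s}-t)\,|3p-\rho|\,dt<\infty .  \label{pint}
\end{equation}
Thus (\ref{matter}) holds. As $a$ is bounded, (\ref{main}) says that $R$ is
bounded, a contradiction. The bound applies directly to a type III singularity
with $p\leq\rho/3$, and contradicts $H\to\infty$.

\medskip
\noindent\textit{If $\xi\neq1/6$, no solution of (\ref{SCE}) ends in a sudden
singularity, and none with $p\leq\rho/3$ ends in a type III singularity. This
holds for every mass, every $\alpha$, and every state satisfying (\ref{IR}) and
(\ref{UV}).}
\medskip

The argument also applies to a test field on a fixed sudden background such as
(\ref{barrow}), which is the problem treated in~\cite{BBFHD}. On that
background $R$ is integrable, by (\ref{int3}), and so is the pressure
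$p_{\rm cl}$ required by the classical Einstein equations. Define an auxiliary
fluid by (\ref{SCE}). If $(t_{s}-t)\langle T\rangle$ were integrable, this fluid
would satisfy (\ref{matter}) and $R$ would be bounded. Therefore
\begin{equation}
\int_{t_{0}}^{t_{s}}(t_{s}-t)\,|\langle T\rangle|\,dt=\infty,\qquad
\limsup_{t\to t_{s}}\,(t_{s}-t)\frac{|\langle T\rangle|}{|p_{\rm cl}|}=\infty .
\label{test}
\end{equation}
So the quantum stress is not negligible in any of our states. The two-phase
approximation of~\cite{BBFHD} misses this because it replaces $a$, near $t_{s}$,
by a function with bounded second derivative. For conformal coupling this
objection was raised in~\cite{HAE}.

\subsection{\textit{Sudden} singularity: conformal coupling}

Finally let $\eps=0$, with any mass, and suppose again that there is a sudden
singularity. Now $U=m^{2}$ is constant, so the first term of (\ref{D})
vanishes. Since $a$ and $N$ are bounded, $S\leq CM$. Then (\ref{key}) and
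(\ref{I}) give $|\ph|\leq CM$ near $t_{s}$.

The source $Q_{0}-m^{2}\ph$ in (\ref{master0}) is therefore bounded by
$CM(1+|R|+H^{2})$, and the proof of (\ref{upper}) applies with $\psi=1$. The
derivation of (\ref{pint}) did not involve $\xi$. Thus
$6|\alpha||R|=|F|\leq CS$. If $\alpha\neq0$ it follows that $M\leq CS$ and
$\dot S\leq CS\dot N$. So $S$ and $R$ are bounded, a contradiction. This extends
the corresponding result of~\cite{CAEHL} to massive fields.

The case $\alpha=0$ is a real exception. A massless conformally coupled field
in the conformal vacuum then has energy density
$H^{4}/(960\pi^{2})$~\cite{BD}. The scale factor (\ref{barrow}) solves
(\ref{SCE}) with
\[
\rho=\frac{3H^{2}-\Lambda}{8\pi G}-\frac{H^{4}}{960\pi^{2}},\qquad
p=-\rho-\Big(\frac{1}{4\pi G}-\frac{H^{2}}{720\pi^{2}}\Big)\dot H .
\]
Here $\rho$ is bounded, and $p\to+\infty$ if $H^{2}(t_{s})<180\pi/G$.

\medskip
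\noindent\textit{A solution of (\ref{SCE}) can end in a sudden singularity only
if $\xi=1/6$ and $\alpha=0$, and in that case examples exist.}

\section{Conclusions}

We have included the full back reaction of a free quantum scalar field near the
big rip and the sudden singularity. When the coupling is not conformal, the
quantity $F$ acquires a term $(6\xi-1)^{2}R\ln|R|$ with a positive coefficient.
At large curvature this exceeds the contribution of any $R^{2}$ term. Each time
the curvature reaches a new maximum, the leading part of the memory term has the
same sign. The Einstein equations cannot make $F$ grow fast enough to keep up,
and the bound (\ref{main}) results.

Sudden singularities are thereby removed for all non-conformal couplings, and
phantom big rips for all non-negative ones. For $\xi<0$ the long wavelengths of
the field can grow quickly enough to support a big rip. With minimal coupling
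both singularities are excluded, whatever the mass.

These are statements about the semiclassical equations, and they do not say that
the curvature stays below the Planck scale. The logarithm overtakes the $R^{2}$
term only when $\ln(|R|/\mu^{2})$ is about $1152\pi^{2}|\alpha|/(6\xi-1)^{2}$.
For the value $\alpha\sim10^{9}$ of Starobinsky inflation, this is far beyond the
range where semiclassical gravity can be trusted. We have also not shown that
the universe is free of singularities. A collapse to $a=0$, oscillations of $R$
that are unbounded in both directions, and the behavior at infinite time are not
covered. Finding which evolution replaces the big rip remains an open problem.

\end{document}
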